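\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\title{Assignment Markets with Budget Constraints:\\ A Truthful Auction for All Inputs, and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the sale of indivisible items to unit-demand bidders whose valuations and hard budgets are private. Batziou, Bichler, and Fichtl gave an auction that is incentive-compatible and selects a strongly Pareto-optimal core outcome, provided that no two bidders reach their budgets in the same round. We remove this condition at the cost of one bid increment $\delta$, which can be arbitrarily small. Our ascending auction uses only demand queries and is weakly group strategy-proof and strongly Pareto-optimal on every input. With integer data, its outcome is computable in polynomial time, its assignment is supported by core prices, and every payment is within $\delta$ of these prices. The increment cannot be eliminated: no incentive-compatible mechanism always selects a strongly Pareto-optimal core outcome, even if budgets are public and randomization is allowed. Finally, if no value exceeds $\gamma$ times the bidder's budget, the auction approximates the maximum surplus in the core within a factor $\gamma$, and for every $\gamma>1$ any smaller factor is NP-hard to achieve.
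\end{abstract}

\section{Introduction}

In the assignment market of \citet{shapley}, every buyer wants at most one item and can pay any price. The lowest core prices then make truthful reporting a dominant strategy \citep{leonard}, and the ascending auction of \citet{dgs} finds them from demand queries. One mechanism thus delivers incentive compatibility, stability, Pareto optimality, and maximum surplus.

\citet{bbf} study what remains when buyers have hard budgets. Their auction keeps these properties if at most one bidder runs into his budget in each round. We call this the \emph{single-hit condition}. It is a property of the run of the auction, so it cannot be checked in advance, and it can fail even if all budgets differ. They also show that, without the condition, no incentive-compatible mechanism with private budgets always ends in the core, and that maximizing surplus over the core is NP-complete.

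We determine how much can be guaranteed with no such condition. The smallest case shows both the difficulty and the way around it.

\begin{example}\label{ex:intro}
Two bidders value a single item at \$100 and have budgets of \$1. The only core price is \$1, so a tie has to be broken. If the loser could claim a budget of \$2 and win at \$1, he would do so. Now let the price rise in steps of one cent, and let bidder 1 face every increase one round before bidder 2. Then bidder 2 wins at \$1. Bidder 1 can win only by accepting \$1.01, which he cannot pay.
\end{example}

\subsection{Contributions}

Our main result, Theorem~\ref{thm:auction}, extends this staggering of price increases to arbitrary assignment markets. For any increment $\delta>0$ and arbitrary private values and budgets, the resulting auction is dominant-strategy incentive-compatible, even for coalitions. Its outcome is strongly Pareto-optimal, and no buyer and seller can block it at a price that is higher by $\delta$ or more.

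In the integer model of Batziou et al., with $1/\delta$ an integer, more is true. The assignment belongs to an exact core outcome, and each winner pays either the core price or $\delta$ more. Not even side payments allow a Pareto improvement. The outcome can be computed with a number of arithmetic operations that does not depend on $\delta$. Whenever the single-hit condition holds, the assignment maximizes surplus over the core, so the surplus guarantee of Batziou et al.\ is retained.

One would like to have exact core prices and maximum surplus on all inputs as well. We show that both are out of reach.

Theorem~\ref{thm:imp} shows that $\delta$ cannot be zero. The impossibility result of Batziou et al.\ rests on overstating a budget, and it disappears when budgets are public. We prove that incentive compatibility, the core, and strong Pareto optimality are incompatible even with public, pairwise distinct budgets, and even for mechanisms that are only truthful in expectation. With public budgets, any two of the three properties can be achieved together.

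Theorem~\ref{thm:hard} strengthens NP-completeness to the exact approximation threshold. Let $\gamma$ bound the ratio of values to budgets. Every core assignment, and hence our auction, is a $\gamma$-approximation. For every $\gamma>1$ and $\varepsilon>0$, the factor $\gamma-\varepsilon$ is NP-hard, even if all budgets are distinct. If $\gamma$ is unbounded, two budget levels already rule out every factor $2^{\mathrm{poly}}$, whereas one level is easy.

\subsection{Organization}

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:binding} bounds the surplus of core outcomes and proves the impossibility result. Section~\ref{sec:auction} presents and analyzes the auction, Section~\ref{sec:complexity} determines the approximation threshold, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendix.

\section{Related Literature}\label{sec:lit}

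\citet{dg} show that minimum equilibrium prices are group strategy-proof when utility is continuous in money. Hard budgets break this continuity. \citet{aggarwal} compute a bidder-optimal stable outcome and prove truthfulness for inputs in general position; they also note that a consistent tie-breaking rule restores general position. \citet{abh} study the auction of Demange et al.\ with budget limits. \citet{dhw} extend the Hungarian method to find bidder-optimal envy-free outcomes, which may leave valuable items unsold, and show that selecting such outcomes is not incentive-compatible on all inputs. \citet{hl} give a randomized mechanism that is truthful in expectation on all inputs and gives every bidder at least his bidder-optimal utility. Our algorithm has the Hungarian structure used in this literature, and Lemma~\ref{lem:block} is a version of the blocking lemma of \citet{gs}.

Closest in technique is the work of \citet{dlp} on stable marriage with indifferences, recently extended by \citet{ks} to firms with gross substitutes preferences. Domani\c{c} et al.\ obtain a weakly group strategy-proof and Pareto-stable mechanism. They weight a pair by a large multiple of its rank plus a fixed priority, and they prove Pareto optimality by summing stability inequalities. We use both ideas. Their markets have no payments or budgets. Part~(a) of Theorem~\ref{thm:auction} is a counterpart of their result for discrete prices, and Theorem~\ref{thm:imp} shows that the counterpart for continuous prices is false.

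For the model studied here, \citet{ty} give an auction that reaches the core. \citet{yy} present an auction that is described as incentive-compatible and as returning a strongly Pareto-efficient core outcome. These three properties cannot all hold in the sense of Section~\ref{sec:prelim}, by Theorem~\ref{thm:imp} and, for private budgets, already by Theorem~1 of \citet{bbf}. Their guarantee must therefore be understood differently from ours. Our comparison relies on the abstract of their paper, and we make no claim about their results as they state them. For multi-unit demand, \citet{dln} show that private budgets rule out deterministic, truthful, Pareto-optimal auctions.

On the computational side, the known result is the NP-completeness theorem of Batziou et al., whose reduction uses bidders with equal budgets. Our reduction shows that it is hard to decide whether one given trade occurs in some core outcome. The analogous question for stable marriage with ties was settled by \citet{manlove}. The easy upper bound in Proposition~\ref{prop:gamma} passes through the liquid welfare of \citet{dpl}.

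\section{Preliminaries}\label{sec:prelim}

There are bidders $\cB=\{1,\dots,n\}$ and goods $\cS=\{0,1,\dots,m\}$. Good $0$ is a dummy that stands for receiving nothing. The other goods are \emph{items}, each owned by a seller with reserve price zero. Bidder $i$ has values $v_i(j)\ge0$, with $v_i(0)=0$, and a budget $b^i>0$. His payoff from good $j$ at price $t$ is $v_i(j)-t$ if $t\le b^i$, and $-\infty$ otherwise.

A market is \emph{$\delta$-integral} if all values and budgets are multiples of $\delta$, and \emph{integral} if this holds for $\delta=1$. \citet{bbf} consider integral markets with real prices. These are $\delta$-integral whenever $1/\delta$ is an integer.

An \emph{assignment} $\mu:\cB\to\cS$ gives each item to at most one bidder. Its \emph{surplus} is $W(\mu)=\sum_i v_i(\mu(i))$. An \emph{outcome} $(\mu,p)$ adds prices $p(j)\ge0$ such that $p(\mu(i))\le b^i$ for all $i$, and such that the dummy and all unsold items have price zero. We write $\pi_i=v_i(\mu(i))-p(\mu(i))$.

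\begin{definition}[Core]
An outcome is in the \emph{core} if, for all bidders $i$ and goods $j$,
\[
p(j)\ge b^i\qquad\text{or}\qquad v_i(j)-p(j)\le\pi_i .
\]
A pair that violates this condition \emph{blocks} the outcome. A \emph{core assignment} is the assignment of a core outcome. An outcome is in the \emph{$\delta$-core} if all $\pi_i\ge0$ and there are no bidder $i$, item $j$, and price $t$ with $p(j)+\delta\le t\le b^i$ and $v_i(j)-t>\pi_i$.
\end{definition}

Taking $j=0$ shows that payoffs in the core are nonnegative. If only multiples of $\delta$ can be paid, the $\delta$-core is the natural core of the market.

\begin{definition}[Pareto optimality]
An outcome $(\mu,p)$ is \emph{strongly Pareto-optimal} if no outcome $(\nu,p')$ has $p'\ge p$ and $v_i(\nu(i))-p'(\nu(i))\ge\pi_i$ for all $i$, with at least one strict inequality. It is \emph{Pareto-optimal with side payments} if there are no assignment $\nu$ and real payments $t_i\le b^i$, possibly negative, with $\sum_i t_i\ge\sum_j p(j)$ and $v_i(\nu(i))-t_i\ge\pi_i$ for all $i$, one of these $n+1$ inequalities being strict.
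\end{definition}

The first notion is that of \citet{bbf}. The second, more demanding one is that of \citet{dln}.

\begin{definition}[Incentive compatibility]
A mechanism maps reported valuations and budgets to outcomes. It is \emph{dominant-strategy incentive-compatible} (DSIC) if no bidder can raise his true payoff by misreporting, whatever the others report. It is \emph{weakly group strategy-proof} if no coalition has a joint misreport that strictly raises the true payoff of every member. A randomized mechanism is \emph{truthful in expectation} if no bidder can raise his expected payoff by misreporting. Budgets are \emph{public} if only valuations are reported.
\end{definition}

We identify an iterative auction with the mechanism in which proxies answer its queries according to the reports. If this mechanism is DSIC, then the iterative auction is ex-post incentive-compatible in the sense of Batziou et al.

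\section{Assignment Markets with Binding Budget Constraints}\label{sec:binding}

\subsection{The Core and Aggregate Surplus}

We measure how tight the budgets are by
\[
\gamma=\max\Bigl\{1,\ \max_{i,j}\frac{v_i(j)}{b^i}\Bigr\}.
\]

\begin{proposition}\label{prop:gamma}
(a) Every core assignment $\mu$ satisfies $W(\mu)\ge W(\nu)/\gamma$ for all assignments $\nu$.
(b) If all budgets are equal, a core outcome that maximizes surplus over all assignments can be found in polynomial time.
\end{proposition}

\begin{proof}
(a) The core condition gives $\pi_i+p(j)\ge\min\{v_i(j),b^i\}\ge v_i(j)/\gamma$. Put $j=\nu(i)$, sum over $i$, and use $W(\mu)=\sum_i\pi_i+\sum_jp(j)$.

(b) Ignore the budgets and compute a surplus-maximizing assignment with competitive prices \citep{shapley}. Then lower every price above the common budget to that budget. No payoff falls, and every good that now costs less than the budget has kept its competitive price. Hence no pair blocks.
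\end{proof}

\subsection{Incentive Compatibility and Core Stability}

A bidder with a public budget cannot win a tie by overstating it. He can, however, exploit Pareto optimality by reporting an interest in other items.

\begin{theorem}\label{thm:imp}
Consider five items and six bidders with any public integer budgets such that $\min\{b^4,b^5,b^6\}>\max\{b^1,b^2,b^3\}$. No mechanism that is truthful in expectation returns, for all integer valuations, a strongly Pareto-optimal core outcome with probability one. In particular, no deterministic DSIC mechanism does.
\end{theorem}

\begin{proof}
Call bidders $1,2,3$ small and bidders $4,5,6$ large. Fix an integer $M>2\max\{b^1,b^2,b^3\}$, and let $v^0$ be the following profile.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Bidder & $A_1$ & $A_2$ & $A_3$ & $C_1$ & $C_2$\\
\midrule
1 & $b^1+M$ & 0 & 0 & 0 & 0\\
2 & 0 & $b^2+M$ & 0 & 0 & 0\\
3 & 0 & 0 & $b^3+M$ & 0 & 0\\
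4, 5, 6 & $b^1+1$ & $b^2+1$ & $b^3+1$ & 1 & 1\\
\bottomrule
\end{tabular}
\end{center}
At $v^0$, no core outcome gives $A_k$ to $k$ for all three small bidders. Otherwise some large bidder has no item and blocks with $A_1$, whose price is at most $b^1$. So there is a small bidder $k$ who receives $A_k$ with probability at most $2/3$. His expected payoff is at most $\frac23(b^k+M)<M$.

Let $v^k$ arise from $v^0$ by raising the values of $k$ for $C_1$ and $C_2$ to $1$. We claim that every strongly Pareto-optimal core outcome at $v^k$ gives $A_k$ to $k$. By reporting as in $v^k$, bidder $k$ then secures a payoff of at least $M$, which proves the theorem. Fix a core outcome at $v^k$.

First, every large bidder has payoff at least $1$. If one of them had less, the core condition would force $p(A_l)>b^l$ for all $l$, and $p(C_1),p(C_2)>0$. The three $A$-items would then be sold to the three large bidders. Both $C$-items would be sold to small bidders at positive prices, although only $k$ values them. This is impossible.

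It follows that nobody except $k$ pays a positive price for a $C$-item. Hence one $C$-item has price zero, and the core condition gives $\pi_k\ge1$.

Suppose that $k$ does not receive $A_k$. Then he holds a $C$-item at price zero, and $\pi_k=1<M$. Since he does not block with $A_k$, we have $p(A_k)\ge b^k>0$, so $A_k$ is sold to a large bidder $r$. From $\pi_r\ge1$ we get $p(A_k)=b^k$ and $\pi_r=1$. Let $k$ and $r$ exchange their items at unchanged prices. The payoff of $k$ rises to $M$ and all other payoffs stay the same. So the outcome is not strongly Pareto-optimal.
\end{proof}

Both the gain from misreporting and the Pareto improvement grow without bound in $M$. Tolerating a fixed additive error in incentives or in Pareto optimality therefore does not help. We now show that an arbitrarily small error in prices does.

\section{An Iterative Auction}\label{sec:auction}

Fix an increment $\delta>0$ and put $N=n+1$. Every good $j$ has a \emph{clock} $q_j\in\Z_{\ge0}$, with $q_0=0$ throughout. For a good whose clock shows $c$, bidder $i$ is quoted the price $P_i(c)$, where
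\[
P_i(c)=\delta\Bigl\lfloor\frac{c+N-i}{N}\Bigr\rfloor,
\qquad
z_i(c)=c-\frac{N}{\delta}P_i(c)\in\{i-N,\dots,i-1\}.
\]
Thus $P_i(0)=0$, and $P_i(c)$ equals either $\delta\lfloor c/N\rfloor$ or $\delta\lfloor c/N\rfloor+\delta$. A tick from $c$ to $c+1$ raises $P_i$ by $\delta$ if $c+1\equiv i\pmod N$. Otherwise it leaves $P_i$ unchanged and raises $z_i$ by one. So the bidders face each increase one after the other. For $n=2$ and $\delta=1$ the quotes are as follows.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$c$ & 0&1&2&3&4&5\\
\midrule
$P_1(c)$ & 0&1&1&1&2&2\\
$P_2(c)$ & 0&0&1&1&1&2\\
\bottomrule
\end{tabular}
\end{center}

The \emph{score} of good $j$ at clock $c$ for bidder $i$ is the pair
\[
s_i(j,c)=\bigl(v_i(j)-P_i(c),\,-z_i(c)\bigr)\quad\text{if }P_i(c)\le b^i,
\]
and $s_i(j,c)=-\infty$ otherwise. Scores are compared lexicographically. A score is nonincreasing in $c$, and strictly decreasing as long as it is finite. Let $U_i(q)=\max_j s_i(j,q_j)$, and let $D_i(q)$ be the set of maximizers.

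The auctioneer learns $D_i(q)$ from an ordinary demand query at the prices $P_i(q_j)$: among the goods that bidder $i$ names, she keeps those with the smallest $z_i(q_j)$. All goods in $D_i(q)$ have the same value of $z_i$, so their clocks are congruent modulo $N$.

\subsection{The Auction Algorithm}

During the auction, each bidder is either \emph{free} or \emph{holds} a good, possibly the dummy. An \emph{alternating path} from a free bidder $f$ is a sequence of distinct goods $j_1,\dots,j_r$ such that $j_1\in D_f(q)$ and, for $a<r$, the good $j_a$ is an item held by a bidder $h_a$ with $j_{a+1}\in D_{h_a}(q)$. To \emph{shift} along the path is to give $j_1$ to $f$ and $j_{a+1}$ to $h_a$ for all $a<r$. If $j_r$ is an item that was held, its former holder becomes free. Paths are chosen by breadth-first search in index order.

\begin{algorithm}[Staggered auction]\label{alg}\leavevmode
\begin{enumerate}
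\item \textsc{Start.} Set $q=0$ and declare all bidders free.
\item \textsc{Query.} If nobody is free, go to Step 5. Otherwise let $f$ be the first free bidder, and let $T$ be the set of goods on alternating paths from $f$. If $T$ contains the dummy or an item that is not held, go to Step 3. Otherwise go to Step 4.
\item \textsc{Assign.} Shift along a path to such a good. Go to Step 2.
\item \textsc{Tick.} Raise $q_j$ by one for all $j\in T$. If some bidder $g$ now holds an item outside $D_g(q)$, shift along a path from $f$ to this item that was alternating before the tick. Go to Step 2.
\item \textsc{Finish.} Let $\mu(i)$ be the good held by $i$. Set $p(\mu(i))=P_i(q_{\mu(i)})$, give unsold items price zero, and return $(\mu,p)$.
\end{enumerate}
\end{algorithm}

We say that bidder $i$ \emph{contests} item $j$ at $q$ if $q_j>0$ and $s_i(j,q_j-1)>U_i(q)$. In words, turning this clock back by one tick would strictly improve his best score.

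\begin{lemma}\label{lem:inv}
The auction is well defined and terminates. Whenever Step 2 is entered:
\begin{enumerate}
\item[(a)] every bidder $i$ who is not free holds a good in $D_i(q)$;
\item[(b)] every item with a positive clock is held;
\item[(c)] for every nonempty set $J$ of items with positive clocks, more than $|J|$ bidders contest an item of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three statements hold at the start, and Step 3 preserves them. Consider Step 4, which changes $q$ to $q^+$. All goods in $T$ are held items. Call their holders and $f$ \emph{active}. Every active bidder $i$ has $D_i(q)\subseteq T$. By (a), these demand sets link all items of $T$, so all clocks in $T$ are congruent modulo $N$. Hence the tick changes the quotes of at most one bidder $g$.

Let $i\ne g$ be active. His payoffs are unchanged, and $z_i$ rises by one on $T$. An affordable good outside $T$ that gives him the same payoff as the goods in $D_i(q)$ had a value of $z_i$ that was larger by at least one. Therefore $D_i(q)\subseteq D_i(q^+)$. An inactive holder still demands his good, because its score is unchanged and no score rises. So only $g$ can violate (a). If he does, a path to his item uses only the demand sets of other active bidders. It is thus still alternating at $q^+$, and the shift restores (a). The set of held items does not change, which gives (b).

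For (c), let $i$ be active and $j\in D_i(q)$. All goods in $D_i(q)$ lose score, and all other goods already scored less. So $U_i(q^+)<U_i(q)=s_i(j,q_j^+-1)$. We have shown:
\begin{equation}\label{eq:contest}
\text{at $q^+$, every active bidder $i$ contests every item of }D_i(q).
\end{equation}
Let $J$ be a nonempty set of items with positive clocks at $q^+$. If $J\cap T=\emptyset$, everyone who contested an item of $J$ at $q$ still does.

Otherwise, consider the holders before the shift. Every item of $J$ has a holder who contests it at $q^+$. For items in $T$ this follows from \eqref{eq:contest}. For the others it holds because the holder still demands the item and finite scores are strictly decreasing. Now take an alternating path that reaches $J$, and let $j$ be its first item in $J$. At $q$, this item is demanded by $f$ or by the holder of the preceding item. That bidder holds no item of $J$ and contests $j$ by \eqref{eq:contest}. In total we have $|J|+1$ bidders.

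Finally, Step 3 reduces the number of free bidders by one and Step 4 keeps it constant. Step 4 only raises clocks of items that some bidder can afford, so the clocks are bounded. Hence the auction terminates.
\end{proof}

\subsection{Economic Properties}

From now on, $q$ is the final clock vector and $(\mu,p)$ is the outcome under truthful reports. Scores and demand sets refer to the true values and budgets.

\begin{lemma}\label{lem:block}
Let $q'$ be a clock vector and $\nu$ an assignment, and put
\[
\cB^+=\{i: s_i(\nu(i),q'_{\nu(i)})>U_i(q)\}.
\]
If $\nu(i)\in D_i(q')$ for all $i\notin\cB^+$, then $q'\ge q$ and $\cB^+=\emptyset$.
\end{lemma}

\begin{proof}
Let $J=\{j:q'_j<q_j\}$. This is a set of items with positive clocks at $q$. Scores are nonincreasing in the clock, so $\nu(i)\in J$ for all $i\in\cB^+$. Hence $|\cB^+|\le|J|$.

If $i$ contests $j\in J$ at $q$, then $U_i(q')\ge s_i(j,q_j-1)>U_i(q)$. If such a bidder were outside $\cB^+$, then $\nu(i)$ would have score $U_i(q')$, which would put him in $\cB^+$. So he belongs to $\cB^+$. If $J$ is nonempty, Lemma~\ref{lem:inv}(c) now gives $|\cB^+|>|J|$, a contradiction. Thus $J$ and $\cB^+$ are empty.
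\end{proof}

\begin{proposition}\label{prop:ic}
The staggered auction is weakly group strategy-proof, and hence DSIC, when both valuations and budgets are private.
\end{proposition}

\begin{proof}
Suppose that a nonempty coalition misreports, that the auction ends with assignment $\nu$ and clocks $q'$, and that all members gain strictly. Every member $i$ can truly afford his payment, and the first coordinate of $s_i(\nu(i),q'_{\nu(i)})$ exceeds $\pi_i$, which is the first coordinate of $U_i(q)$. So the coalition is contained in $\cB^+$. Every other bidder has $\nu(i)\in D_i(q')$, by Lemma~\ref{lem:inv}(a) for the reported profile. This contradicts Lemma~\ref{lem:block}.
\end{proof}

The next lemma yields both forms of Pareto optimality.

\begin{lemma}\label{lem:po}
Let $\nu$ be an assignment, and let $t_i\in\delta\Z$ satisfy $t_i\le b^i$ and $v_i(\nu(i))-t_i\ge\pi_i$ for all $i$. Then $\sum_it_i\le\sum_jp(j)$. Equality requires $v_i(\nu(i))-t_i=\pi_i$ for all $i$.
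\end{lemma}

\begin{proof}
Write $\zeta_i=z_i(q_{\mu(i)})\le i-1$. Fix $i$ and let $k=\nu(i)$. We show that
\begin{equation}\label{eq:po}
q_k\ \ge\ \frac N\delta\,t_i+\zeta_i ,
\end{equation}
with strict inequality unless $v_i(k)-t_i=\pi_i$.

If $P_i(q_k)>t_i$, then $P_i(q_k)\ge t_i+\delta$. Since $z_i(q_k)\ge i-N$, we get $q_k\ge Nt_i/\delta+i$, so \eqref{eq:po} is strict. If $P_i(q_k)\le t_i$, then $i$ can afford $k$ at its quote, and $\mu(i)\in D_i(q)$ gives
\[
\pi_i\ \ge\ v_i(k)-P_i(q_k)\ \ge\ v_i(k)-t_i\ \ge\ \pi_i .
\]
All these are equalities. Comparing the second coordinates of the scores gives $z_i(q_k)\ge\zeta_i$, which is \eqref{eq:po}.

We sum \eqref{eq:po} over $i$ and use Lemma~\ref{lem:inv}(b):
\[
\frac N\delta\sum_it_i+\sum_i\zeta_i\ \le\ \sum_iq_{\nu(i)}\ \le\ \sum_jq_j\ =\ \sum_iq_{\mu(i)}\ =\ \frac N\delta\sum_jp(j)+\sum_i\zeta_i .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:po}
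The outcome is strongly Pareto-optimal. In a $\delta$-integral market it is Pareto-optimal with side payments.
\end{proposition}

\begin{proof}
Suppose that $(\nu,p')$ Pareto-dominates $(\mu,p)$, and put $t_i=p(\nu(i))\le p'(\nu(i))$. Every item with $p(j)>0$ has $p'(j)>0$ and is therefore sold under $\nu$. So $\sum_it_i=\sum_jp(j)$. Some bidder gains strictly at the payments $t$: either he already gains strictly at $p'$, or he buys an item with $p'(j)>p(j)$. This contradicts Lemma~\ref{lem:po}.

Now let the market be $\delta$-integral. Let $\nu$ and real payments $t_i\le b^i$ leave no bidder worse off, with $\sum_it_i\ge\sum_jp(j)$. The payments $t'_i=\min\{b^i,\,v_i(\nu(i))-\pi_i\}\ge t_i$ are multiples of $\delta$, and Lemma~\ref{lem:po} applies to them. It forces $t=t'$ and $\sum_it_i=\sum_jp(j)$, and it shows that no bidder gains.
\end{proof}

We turn to stability. Define the \emph{base prices} $\bar p(j)=\delta\lfloor q_j/N\rfloor$. Then $p(j)-\bar p(j)\in\{0,\delta\}$ for every good $j$.

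In a $\delta$-integral market, scores take a simpler form. Bidder $i$ can afford clock $c$ exactly when $c<d_i:=Nb^i/\delta+i$. Since $z_i$ ranges over $N$ consecutive integers, his finite scores are ordered in the same way as the integers
\[
\sigma_i(j,c)=\frac N\delta\,v_i(j)-c=\frac N\delta\bigl(v_i(j)-P_i(c)\bigr)-z_i(c).
\]
Moreover,
\begin{equation}\label{eq:base}
v_i(j)-\delta\lfloor c/N\rfloor=\delta\,\lceil\sigma_i(j,c)/N\rceil .
\end{equation}

\begin{proposition}\label{prop:core}
The outcome $(\mu,p)$ is in the $\delta$-core. In a $\delta$-integral market, $(\mu,\bar p)$ is in the core.
\end{proposition}

\begin{proof}
The dummy is quoted at price zero, so $\pi_i\ge0$. Two quotes for the same item differ by at most $\delta$, and unsold items have clock zero. Hence $P_i(q_j)\le p(j)+\delta$ for all $i$ and $j$. If $p(j)+\delta\le t\le b^i$, then $i$ can afford $j$ at its quote, and $v_i(j)-t\le v_i(j)-P_i(q_j)\le\pi_i$.

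Let the market be $\delta$-integral. As $0\le\bar p\le p$, the pair $(\mu,\bar p)$ is an outcome. If $\bar p(j)<b^i$, then $q_j<d_i$, and therefore $\sigma_i(j,q_j)\le\sigma_i(\mu(i),q_{\mu(i)})$. By \eqref{eq:base}, $v_i(j)-\bar p(j)\le v_i(\mu(i))-\bar p(\mu(i))$.
\end{proof}

The next two propositions are proved in Appendix~\ref{app:auction}.

\begin{proposition}\label{prop:time}
In a $\delta$-integral market, the outcome can be computed from the reports with $O(n^2m^3)$ arithmetic operations.
\end{proposition}

\begin{proposition}\label{prop:single}
Let the market be integral and let $1/\delta$ be an integer. If a run of the auction of \citet{bbf} satisfies the single-hit condition, then $(\mu,\bar p)$ is a surplus-maximizing core outcome.
\end{proposition}

Propositions~\ref{prop:gamma}--\ref{prop:single} together give our main result.

\begin{theorem}\label{thm:auction}
Fix $\delta>0$, and let valuations and budgets be private.
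\begin{enumerate}
\item[(a)] For all real valuations and budgets, the staggered auction is DSIC and weakly group strategy-proof, and it returns a strongly Pareto-optimal outcome in the $\delta$-core.
\item[(b)] In a $\delta$-integral market, the assignment is a core assignment, and every payment equals the supporting core price or exceeds it by $\delta$. The outcome is Pareto-optimal with side payments, attains at least a $1/\gamma$ fraction of the maximum surplus, and is computable with $O(n^2m^3)$ arithmetic operations.
\item[(c)] If the market is integral, $1/\delta$ is an integer, and the single-hit condition holds, then the assignment maximizes surplus among all core assignments.
\end{enumerate}
\end{theorem}

\begin{remark}
In $\delta$-integral markets with public budgets, each of the other two pairs of properties in Theorem~\ref{thm:imp} is attainable too.

Charging $\bar p$ gives a core outcome and is DSIC; this is in essence the tie-breaking of \citet{aggarwal}. Indeed, a bidder who misreports only his values still ends at a clock below $d_i$. If he gained at base prices, \eqref{eq:base} would put him in $\cB^+$, contradicting Lemma~\ref{lem:block}.

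A strongly Pareto-optimal core outcome can be found in polynomial time by improving $(\mu,\bar p)$, as \citet{ee} do for ordinal markets. Consider the assignments that sell all items of positive base price and give each bidder an affordable good that he weakly prefers to $\mu(i)$ at $\bar p$. All of them are in the core at $\bar p$. One of maximum surplus is found by weighted bipartite matching. It is strongly Pareto-optimal, because a Pareto improvement can be taken at unchanged prices, as in the proof of Proposition~\ref{prop:po}, and would then raise the surplus. The hardness result below is thus about surplus and not about Pareto optimality.
\end{remark}

\section{Computational Complexity}\label{sec:complexity}

Suppose now that the auctioneer knows all values and budgets of an integral market. Let $\mathrm{OPT}$ be the largest surplus of a core assignment. An algorithm \emph{approximates} $\mathrm{OPT}$ within a factor $\rho$ if it always returns a core assignment with surplus at least $\mathrm{OPT}/\rho$. The staggered auction achieves $\rho=\gamma$. This cannot be improved in polynomial time unless $\mathrm{P}=\mathrm{NP}$, even if incentives are ignored.

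\begin{theorem}\label{thm:hard}\leavevmode
\begin{enumerate}
\item[(a)] Fix rationals $\Gamma>1$ and $0<\varepsilon<\Gamma-1$. It is NP-hard to approximate $\mathrm{OPT}$ within $\Gamma-\varepsilon$ in markets with $\gamma\le\Gamma$ and polynomially bounded values and budgets. This holds if the budgets take only three values, and it also holds if they are pairwise distinct.
\item[(b)] For every positive integer $c$, it is NP-hard to approximate $\mathrm{OPT}$ within $2^{m^c}$ in markets in which every budget is $1$ or $2$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:gamma}, the factor in (a) and the number of budget levels in (b) are best possible.

The proof, in Appendix~\ref{app:hard}, is a reduction from \textsc{Clique}. Each vertex and each edge is a bidder with a favorite item. Wealthy bidders who are indifferent among these items evict $K$ vertices and $\binom K2$ edges, and the core leaves open which ones. The evicted bidders compete for a second group of items, one for each vertex. Only if they form a clique can all but $K$ of these items stay cheap. Otherwise a wealthy bidder is priced out of this group and turns to one very expensive item, where he outbids a buyer who values it $\Gamma$ times as much.

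\section{Conclusions}\label{sec:concl}

Hard budgets are compatible with truthful and Pareto-optimal ascending auctions for unit-demand bidders, with no condition on ties. It suffices to let the bidders face each price increase in turn. In integral markets the cost is a surcharge of at most one arbitrarily small increment over core prices. This cost cannot be zero, even with public budgets, and the surplus guarantee $\gamma$ is the best that polynomial time allows unless $\mathrm{P}=\mathrm{NP}$.

Two questions remain open. For values that are not multiples of $\delta$, our proof gives only a pseudo-polynomial bound on the running time. We have also not determined the approximation threshold when $\gamma$ is fixed and there are exactly two budget levels.

\appendix
\section{Proofs}

\subsection{Proofs from Section~\ref{sec:auction}}\label{app:auction}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
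Call a round \emph{critical} if it executes Step 3, or if its tick makes an item in $D_i(q)$ unaffordable for an active bidder $i$. Step 3 is executed $n$ times, and each item becomes unaffordable for each bidder at most once. So there are at most $n+nm$ critical rounds.

In any other round, $\sigma_i$ falls by exactly one on $T$ for every active bidder $i$, and the items in $D_i(q)$ remain affordable. Thus $D_i(q)\subseteq D_i(q^+)$. No shift occurs, $f$ stays the same, and $T$ can only grow. Between two critical rounds, $T$ therefore takes at most $m+1$ values.

For fixed $T$, the number of ticks until the next critical round or the next growth of $T$ is the minimum of the numbers
\[
d_i-q_j\qquad\text{and}\qquad\sigma_i(j,q_j)-\sigma_i(k,q_k),
\]
over active bidders $i$, items $j\in D_i(q)$, and goods $k\notin T$ with $q_k<d_i$. All but the last of these ticks can be carried out at once. Computing the demand sets, the set $T$, and this minimum takes $O(nm)$ operations. This is done $O(nm^2)$ times.
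\end{proof}

For Proposition~\ref{prop:single} we recall the auction of \citet{bbf}. It keeps integer prices, initially zero, and a set $R_i$ of permitted goods for each bidder, initially $\cS$. The \emph{restricted demand set} of $i$ consists of his best affordable goods in $R_i$. A set $O$ of items is overdemanded if it contains the restricted demand sets of more than $|O|$ bidders.

In each round the auctioneer picks a minimal overdemanded set $O$. Let $I$ be the set of bidders whose restricted demand set lies in $O$ and contains an item priced exactly at their budget. If $I=\emptyset$, all prices in $O$ rise by one. Otherwise an \emph{exclusion} takes place: one bidder $i\in I$ loses from $R_i$ the items that he demands at price $b^i$, and the prices stay as they are. (Batziou et al.\ detect $I$ by raising the prices and then resetting them.) The auction ends with an outcome $(\nu,p^*)$ that gives each bidder a good from his restricted demand set.

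The single-hit condition says that $|I|=1$ at every exclusion. We use two of their results.
\begin{itemize}
\item Their Lemma 2: if $O$ is minimal overdemanded and $\emptyset\ne T\subseteq O$, then more than $|T|$ bidders have a restricted demand set that lies in $O$ and meets $T$.
\item Their Theorem 2: under the single-hit condition, $(\nu,p^*)$ is a surplus-maximizing core outcome.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Let $\pi_i^*$ be the payoffs in $(\nu,p^*)$. Let $Z$ be the set of items $j$ that, at some exclusion, belonged to $O$ and already had their final price $p^*(j)$. We need two facts.
\begin{enumerate}
\item[(F1)] If $j\notin R_i$ at the end and $p^*(j)\le b^i$, then $p^*(j)=b^i$ and $j\in Z$.
\item[(F2)] If $\nu(i)\in Z$, then $p^*(\nu(i))<b^i$, and the final restricted demand set of $i$ lies in $Z$.
\end{enumerate}
Fact (F1) holds because $j$ was removed from $R_i$ at price $b^i$, and prices never fall.

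For (F2), consider an exclusion at which the set $T\subseteq O$ of items with their final price is nonempty. Since $|I|=1$, at least $|T|$ bidders outside $I$ have a restricted demand set $D\subseteq O$ that meets $T$. For such a bidder, the items of $D\cap T$ cost less than his budget, so they are never removed from his permitted set. The other items of $D$ become more expensive, and no good becomes cheaper or newly permitted. Hence his final restricted demand set is $D\cap T$. These bidders therefore win all items of $T$, which proves (F2).

Define clocks by $q'_j=Np^*(j)/\delta+n$ for $j\in Z$, and $q'_j=Np^*(j)/\delta$ for $j\notin Z$. We claim that $\nu(i)\in D_i(q')$ for all $i$. By (F2), $q'_{\nu(i)}<d_i$. Let $k$ be any good with $q'_k<d_i$. Then $p^*(k)\le b^i$, with strict inequality if $k\in Z$. By (F1), $k\in R_i$, and so $v_i(k)-p^*(k)\le\pi_i^*$. This gives
\[
\sigma_i(k,q'_k)\le\sigma_i(\nu(i),q'_{\nu(i)}),
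\]
except possibly when $\nu(i)\in Z$ and $k\notin Z$. In that case (F2) gives $v_i(k)-p^*(k)\le\pi_i^*-1$, and the inequality follows from $N/\delta>n$. The claim is proved.

Lemma~\ref{lem:block} now gives $q\le q'$. Therefore
\[
\sigma_i(\mu(i),q_{\mu(i)})\ \ge\ \sigma_i(\nu(i),q'_{\nu(i)})\ \ge\ \frac N\delta\,\pi_i^*-n .
\]
By \eqref{eq:base}, the payoff $\bar\pi_i$ of bidder $i$ in $(\mu,\bar p)$ is at least $\pi_i^*$.

Let $j=\nu(i)$. If $\bar p(j)<b^i$, then $\bar\pi_i+\bar p(j)\ge v_i(j)$ because $(\mu,\bar p)$ is in the core. Otherwise $\bar p(j)\ge p^*(j)$, and $\bar\pi_i+\bar p(j)\ge\pi_i^*+p^*(j)=v_i(j)$. Summing over $i$ yields $W(\mu)\ge W(\nu)$, and $W(\nu)$ is the maximum over the core.
\end{proof}

\subsection{Proofs from Section~\ref{sec:complexity}}\label{app:hard}

Let $G=(V,E)$ be a graph, and let $K$ satisfy $2\le K\le|V|$ and $\binom K2\le|E|$. Deciding whether $G$ has a clique of size $K$ is NP-complete \citep{karp}. Put $X=V\cup E$. The construction has integer parameters
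\[
\ell\ge0,\qquad r\ge1,\qquad B\ge\ell+r,\qquad w\ge B,
\]
and budgets $b^x\in\{\ell+1,\dots,\ell+r\}$ for $x\in X$, with $b^u\ge b^e$ for all $u\in V$ and $e\in E$.

The items are a \emph{home} $H_x$ for each $x\in X$, an item $F_u$ for each $u\in V$, and a \emph{prize} $A$. The bidders are listed below. All values that are not shown are zero.
\begin{center}
\begin{tabular}{lll}
\toprule
Bidders & Budget & Values\\
\midrule
one resident for each $u\in V$ & $b^u$ & $H_u$: $b^u+r+1$;\quad $F_u$: $\ell+r+1$\\
one resident for each $e=\{u,u'\}\in E$ & $b^e$ & $H_e$: $b^e+r+1$;\quad $F_u,F_{u'}$: $\ell+r+1$\\
$K$ vertex selectors & $\ge B+1$ & $H_u$: $b^u+1$ for all $u\in V$\\
$\binom K2$ edge selectors & $\ge B+1$ & $H_e$: $b^e+1$ for all $e\in E$\\
$|V|-K$ guards & $\ge B+1$ & $F_u$: $\ell+1$ for all $u\in V$;\quad $A$: $B+1$\\
one claimant & $B$ & $A$: $w$\\
\bottomrule
\end{tabular}
\end{center}

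\begin{lemma}\label{lem:clique}
Some core outcome gives the prize to the claimant if and only if $G$ has a clique of size $K$.
\end{lemma}

\begin{proof}
Let $Q$ be a clique of size $K$. Price every home $H_x$ at $b^x$. The selectors take the homes of the vertices and edges of $Q$, and all other residents take their own homes. Each resident $u\in Q$ takes $F_u$ at price $b^u$. The guards take the remaining $F$-items at price $\ell$, and the claimant takes $A$ at price $B$. The residents of the edges of $Q$ get nothing.

All items are sold, all budgets are respected, and all payoffs are nonnegative. So no bidder blocks with a good of value zero. We check the remaining pairs.
\begin{itemize}
\item Selectors and guards have payoff $1$, and no item offers them more.
\item The claimant holds the only item that he values.
\item A resident who holds his home has payoff $r+1$. Every $F$-item costs at least $\ell$ and so offers him at most $r+1$.
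\item For a resident of a vertex or edge of $Q$, every item of positive value costs at least his budget.
\end{itemize}
Hence the outcome is in the core.

Conversely, consider a core outcome in which the claimant holds $A$. Then $p(A)\le B$. No guard blocks with $A$, so every guard has payoff at least $1$. Thus every guard holds an $F$-item at a price of at most $\ell$. Let $Q$ be the set of the $K$ vertices whose $F$-items are not held by guards.

Every vertex selector holds a vertex home. Otherwise his payoff is zero, and since $K\le|V|$, some home $H_u$ is not held by a vertex selector. This home is unsold, or held by $u$, or held by a bidder who values it at zero. In each case its price is at most $b^u$, so the selector blocks with it. In the same way, every edge selector holds an edge home. Call a resident \emph{evicted} if a selector holds his home. Exactly $K$ vertices and $\binom K2$ edges are evicted.

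An evicted vertex $u$ who does not hold $F_u$ has payoff zero. As $b^u>\ell$, the core condition implies:
\begin{equation}\label{eq:evict}
\text{if $u$ is evicted and $p(F_u)\le\ell$, then $u$ holds $F_u$.}
\end{equation}
In particular, the $F$-item of an evicted vertex is not held by a guard. So the evicted vertices are exactly those of $Q$.

Suppose that an evicted edge $e=\{u,u'\}$ has $u\notin Q$. Then a guard holds $F_u$ at a price of at most $\ell<b^e$, so the payoff of $e$ is at least $r+1$. This is possible only if $e$ holds $F_{u'}$ at a price of at most $\ell$. But then $u'\in Q$ is evicted, which contradicts \eqref{eq:evict}. Hence all $\binom K2$ evicted edges lie inside $Q$, and $Q$ is a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In any assignment, the items other than $A$ contribute at most
\[
S=(|X|+|V|)(\ell+2r+1)
\]
to the surplus. By Lemma~\ref{lem:clique}, $\mathrm{OPT}\ge w$ if $G$ has a clique of size $K$, and $\mathrm{OPT}\le B+1+S$ if it does not. An approximation within $\rho$ therefore decides \textsc{Clique} whenever $w>\rho\,(B+1+S)$.

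(a) For three budget levels, take $r=1$ and give all selectors and guards the budget $B+1$. For distinct budgets, take $r=|X|$, give the residents the budgets $\ell+1,\dots,\ell+r$ with the edges first, and give the selectors and guards the budgets $B+1,B+2,\dots$. In both cases put
\[
\ell=\Bigl\lceil\frac{r+1}{\Gamma-1}\Bigr\rceil,\qquad
B=S+\Bigl\lceil\frac{\Gamma(S+1)+1}{\varepsilon}\Bigr\rceil,\qquad
w=\lfloor\Gamma B\rfloor .
\]
These numbers are polynomially bounded, and $\ell+r<B\le w$. The ratio of value to budget is at most $1+(r+1)/\ell\le\Gamma$ for residents, at most $1$ for selectors and guards, and at most $\Gamma$ for the claimant. So $\gamma\le\Gamma$. Finally,
\[
(\Gamma-\varepsilon)(B+1+S)\ \le\ \Gamma B-\varepsilon B+\Gamma(S+1)\ \le\ \Gamma B-1\ <\ w .
\]

(b) Take $\ell=0$ and $r=B=1$, and give all selectors and guards the budget $2$. Every budget is then $1$ or $2$. The value $w=2^{m^c}(S+2)+1$ has polynomially many digits and exceeds $2^{m^c}(B+1+S)$.
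\end{proof}

\end{document}
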